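# A short proof that the simplex and Stasheff operads are Koszul

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loday and Ronco proved that the operad of standard simplices and the operad of Stasheff polytopes are Koszul dual and that both are Koszul. We give a short proof over any field. The Koszul complex of the Stasheff operad is the tensor product of the space of generators with two ordinary bar resolutions of associative algebras. This follows from one lemma, proved from the universal property of a free algebra. The same lemma gives the basis of planar trees.

## 1. The theorem

Let $K$ be a field. All operads are nonsymmetric operads in $K$-vector spaces.

Let $\Delta(n)$ have as basis the words in $\{0,1\}^n$ other than $0\cdots0$. These index the faces of the $(n-1)$-simplex. To form $u\circ_i w$, replace the $i$-th letter of $u$ by $w$ if that letter is $1$, and by the zero word of the same length as $w$ if it is $0$. In an iterated composite, the letter at an input is the product of the letters on its path to the output, whatever the order of composition. So $\Delta$ is an operad with unit the word $1$. Its binary basis elements are
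$$\dashv\;=10,\qquad \vdash\;=01,\qquad \perp\;=11.$$

The operad $\mathrm{Trias}$ is generated by $\dashv,\vdash,\perp$ with the eleven relations in the middle column below, where $\diamond$ stands for any of the three generators. The operad $\mathrm{Tridend}$ of *tridendriform algebras* is generated by $\prec,\succ,\cdot$ with the seven relations in the last column, where $x*y=x\prec y+x\succ y+x\cdot y$.

| row | $\mathrm{Trias}$ | $\mathrm{Tridend}$ |
|---|---|---|
| 100 | $(x\dashv y)\dashv z=x\dashv(y\diamond z)$ | $(x\prec y)\prec z=x\prec(y*z)$ |
| 010 | $(x\vdash y)\dashv z=x\vdash(y\dashv z)$ | $(x\succ y)\prec z=x\succ(y\prec z)$ |
| 001 | $(x\diamond y)\vdash z=x\vdash(y\vdash z)$ | $(x*y)\succ z=x\succ(y\succ z)$ |
| 110 | $(x\perp y)\dashv z=x\perp(y\dashv z)$ | $(x\cdot y)\prec z=x\cdot(y\prec z)$ |
| 101 | $(x\dashv y)\perp z=x\perp(y\vdash z)$ | $(x\prec y)\cdot z=x\cdot(y\succ z)$ |
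| 011 | $(x\vdash y)\perp z=x\vdash(y\perp z)$ | $(x\succ y)\cdot z=x\succ(y\cdot z)$ |
| 111 | $(x\perp y)\perp z=x\perp(y\perp z)$ | $(x\cdot y)\cdot z=x\cdot(y\cdot z)$ |

**Theorem** (Loday–Ronco [LR1, LR2]).

* **(a)** $\mathrm{Trias}\cong\Delta$.
* **(b)** $\mathrm{Trias}$ and $\mathrm{Tridend}$ are Koszul dual to each other.
* **(c)** Both operads are Koszul.
* **(d)** $\mathrm{Tridend}(n)$ has a basis indexed by the faces of the Stasheff polytope of dimension $n-1$, with products given by the grafting formulas (5) below.

Part (c) is the main theorem of [LR1], Théorème 4.3. The other parts identify the two operads. We prove all four and use no result of [LR1] or [LR2].

### Previous proofs

The original proof is sketched in [LR1] and given in [LR2, §4]. It splits the Koszul complex into chain complexes of simplicial sets. It then uses joins to reduce to certain explicit simplicial complexes, and contracts these by a sequence of deformation retractions.

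Vallette [V] related Koszulness to the Cohen–Macaulay property of partition posets. Chapoton and Vallette [CV] applied this to the commutative analogue of $\mathrm{Trias}$.

The simplest earlier proof I know is by rewriting; see Giraudo [Gi, Theorems 4.2.1 and 4.2.2, with $\gamma=1$]. One orients the eleven relations and shows that the resulting system is terminating and confluent. One then invokes the Poincaré–Birkhoff–Witt (PBW) criterion of Hoffbeck [H] and Dotsenko–Khoroshkin [DK]. All the homological work lies in that criterion, whose proof orders tree monomials and filters the operadic bar construction.

### What is new

The contribution is the proof of (c) in §§4–6. It factors the Koszul complex as a tensor product, by showing that a free tridendriform algebra is a free bimodule over two *different* associative algebras.

The factorization uses no basis of the free algebra, no induction, no monomial order, no confluence check and no filtration. The PBW criterion is replaced by the usual contraction of a bar resolution, which inserts a unit. We also obtain a closed formula for a contracting homotopy, and (d) follows in a few lines.

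The strategy is modelled on Chapoton and Livernet's proof for pre-Lie algebras [CL, §3]. They show that a free pre-Lie algebra is a free module over an enveloping algebra, by putting a pre-Lie structure on the free module. The double of §4 is known from the theory of Rota–Baxter operators [BGN, GuK], and the operations in §5 are of the kind used there. A different comparison with a Hochschild complex appears in [A]. The description of $\Delta$ by words follows Giraudo [Gi]. To my knowledge, the factorization in §6 has not appeared before.

## 2. Conventions on Koszul duality

We use the standard definitions ([GK]; [L, Appendix B]; [LV, Chapters 7 and 12]). Let $P$ be a binary quadratic operad whose generators have a finite basis $B$.

The dual operad $P^!$ has generators $\alpha^\vee$ for $\alpha\in B$. Its space of relations is the orthogonal of that of $P$ for the following pairing. Corresponding monomials $(x\,\alpha\,y)\,\beta\,z$ pair to $1$, corresponding monomials $x\,\alpha\,(y\,\beta\,z)$ pair to $-1$, and all other pairs give $0$.

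The chain complex of a $P$-algebra $D$ is $C_n(D)=P^!(n)^*\otimes D^{\otimes n}$, for $n\ge1$, with
$$
d(\varphi;a_1,\dots,a_n)=\sum_{i=1}^{n-1}(-1)^{i-1}\sum_{\alpha\in B}\bigl(\varphi(-\circ_i\alpha^\vee);\,a_1,\dots,a_i\,\alpha\,a_{i+1},\dots,a_n\bigr).\tag{1}
$$
When $D$ is the free algebra on a vector space $V$, this is the *Koszul complex* evaluated on $V$. The operad $P$ is *Koszul* if, for every $V$, its homology is $V$ in degree $1$ and zero in all other degrees.

We quote one general fact about operads, which is also the first step of the original proof:

> **Duality principle.** $P$ is Koszul if and only if $P^!$ is Koszul.

See [GK, §§4.1–4.2], and [F, §5.2] for arbitrary fields.

## 3. Proof of (a) and (b)

Each of the 18 monomials of arity 3 in $\dashv,\vdash,\perp$ occurs in exactly one row of the table. The label of that row is its value in $\Delta(3)$.

**(a)** By this observation there is a morphism $\mathrm{Trias}\to\Delta$. Moreover, in $\mathrm{Trias}$ every $(x\,\alpha\,y)\,\beta\,z$ equals some $x\,\alpha'\,(y\,\beta'\,z)$. Apply this at the outermost operation of a monomial until the left factor is a single variable, then treat the right factor in the same way. This shows that $\mathrm{Trias}(n)$ is spanned by the monomials
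$$x_1\,\alpha_1\,(x_2\,\alpha_2\,(\cdots(x_{n-1}\,\alpha_{n-1}\,x_n))).$$
By row 100, an operation following a $\dashv$ can be changed to $\dashv$. So we may assume, for some $1\le k\le n$, that $\alpha_i\in\{\vdash,\perp\}$ for $i<k$ and $\alpha_i={\dashv}$ for $i\ge k$.

The image of this monomial is the word $w_1\cdots w_{k-1}10\cdots0$, where $w_i=1$ exactly when $\alpha_i={\perp}$. Each nonzero word arises once. Thus a spanning family maps bijectively to a basis, and the morphism is an isomorphism.

**(b)** Let $\prec,\succ,\cdot$ be dual to $\dashv,\vdash,\perp$. A vector is orthogonal to the relations of $\mathrm{Trias}$ exactly when its pairing with the monomials is constant on each row. So the orthogonal has one basis vector per row: the sum of the duals of the left-bracketed monomials in that row, minus the sum of the duals of the right-bracketed ones. These are the seven relations in the last column. ∎

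## 4. The double of a tridendriform algebra

Let $D$ be a tridendriform algebra and let $\bar D=\{\bar a:a\in D\}$ be a second copy of the vector space $D$. Define a product on $E=D\oplus\bar D$ by
$$
ab=a*b,\qquad \bar a\,b=\overline{a\prec b},\qquad a\,\bar b=\overline{a\succ b},\qquad \bar a\,\bar b=\overline{a\cdot b}.\tag{2}
$$

This product is associative. Indeed, row $w$ of the table is associativity for a triple barred at the positions where $w$ has a $1$. Associativity for an unbarred triple is the sum of the seven rows.

So $E$ is an associative algebra with subalgebra $D$ and ideal $\bar D$. Adjoin a unit:
$$D_+=K1\oplus D\ \subset\ E_+=K1\oplus E.$$

By (a) and (b), $C_n(D)=\Delta(n)^*\otimes D^{\otimes n}$. Let $(w^*)$ be the basis dual to the words. Identify $(w^*;a_1,\dots,a_n)$ with the tensor $[e_1|\cdots|e_n]\in E^{\otimes n}$, where $e_j=\bar a_j$ if $w_j=1$ and $e_j=a_j$ if $w_j=0$. At least one entry is barred. Sorting by the position of the **first barred entry** gives
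$$
C_n(D)=\bigoplus_{p+1+q=n}D^{\otimes p}\otimes\bar D\otimes E^{\otimes q}.\tag{3}
$$

To compute (1), we solve $u\circ_i\alpha^\vee=w$. The word $u$ must be $w$ with the two letters $w_iw_{i+1}$ replaced by their maximum. If $w_iw_{i+1}$ is $10$, $01$ or $11$, then $\alpha$ must be $\prec$, $\succ$ or $\cdot$ respectively. If it is $00$, all three choices of $\alpha$ occur, and they add up to $*$. These are the four cases of (2). Hence $d$ is the ordinary bar differential:
$$
d[e_1|\cdots|e_n]=\sum_{i=1}^{n-1}(-1)^{i-1}[e_1|\cdots|e_ie_{i+1}|\cdots|e_n].\tag{4}
$$

## 5. The key lemma

**Lemma.** *Let $D$ be the free tridendriform algebra on $V$. Then*
$$\mu:\ D_+\otimes V\otimes E_+\longrightarrow\bar D,\qquad a\otimes v\otimes e\longmapsto a\,\bar v\,e,$$
*is an isomorphism of $(D_+,E_+)$-bimodules.*

*Proof.* Let $M=D_+\otimes V\otimes E_+$ be the free bimodule on $V$. The map $\mu$ is a bimodule map because $E$ is associative. Define $\rho:M\to D$ by $\overline{\rho(x)}=\mu(x)$. For $x,y\in M$, use the bimodule structure to set
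$$x\prec y=x\,\rho(y),\qquad x\succ y=\rho(x)\,y,\qquad x\cdot y=x\,\overline{\rho(y)}.$$
Applying $\mu$ to these formulas and using (2) shows that $\rho$ preserves the three operations, and hence their sum $*$.

Let $x,y,z\in M$ have images $a,b,c$ under $\rho$. In the order of the table, the seven tridendriform relations for $x,y,z$ read
$$(xb)c=x(bc),\qquad (ay)c=a(yc),\qquad (ab)z=a(bz),$$
$$(x\bar b)c=x(\bar bc),\qquad (xb)\bar c=x(b\bar c),\qquad (ay)\bar c=a(y\bar c),\qquad (x\bar b)\bar c=x(\bar b\bar c).$$
These are bimodule axioms. So $M$ is a tridendriform algebra and $\rho$ is a morphism.

Since $D$ is free, there is a tridendriform morphism $s:D\to M$ with $s(v)=1\otimes v\otimes1$. The endomorphism $\rho s$ of $D$ fixes $V$, so $\rho s=\mathrm{id}$. Therefore, for all $a,b\in D$,
$$s(a\succ b)=a\,s(b),\qquad s(a\prec b)=s(a)\,b,\qquad s(a\cdot b)=s(a)\,\bar b.$$
By (2), this says that $\sigma:\bar D\to M$, $\bar a\mapsto s(a)$, is a bimodule map.

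We have $\mu\sigma=\mathrm{id}$ because $\rho s=\mathrm{id}$. The bimodule endomorphism $\sigma\mu$ of $M$ fixes the generators $1\otimes v\otimes1$, so $\sigma\mu=\mathrm{id}$ too. ∎

## 6. Proof of (c)

Let $D$ be free on $V$. Consider the two bar resolutions
$$L_p=D^{\otimes p}\otimes D_+,\qquad R_q=E_+\otimes E^{\otimes q}\qquad(p,q\ge0),$$
each with differential given by formula (4).

Both have homology $K$, concentrated in degree $0$. We recall the reason. On $R$, define
$$h[e|e_1|\cdots|e_q]=[1|e|e_1|\cdots|e_q]\quad(e\in E),\qquad h[1|e_1|\cdots|e_q]=0.$$
Then $dh+hd=\mathrm{id}-\pi$, where $\pi$ is the projection onto $K1\subset R_0$ that kills $E\subset R_0$ and all positive degrees. On $L$, use the mirror image:
$$h[a_1|\cdots|a_p|a]=(-1)^p[a_1|\cdots|a_p|a|1]\quad(a\in D),\qquad h[a_1|\cdots|a_p|1]=0.$$

By (3) and the Lemma, the map
$$
[a_1|\cdots|a_p|a]\otimes v\otimes[e|e_1|\cdots|e_q]\ \longmapsto\ [a_1|\cdots|a_p|\,a\bar ve\,|e_1|\cdots|e_q]
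$$
is a linear isomorphism
$$\bigoplus_{p+q=n-1}L_p\otimes V\otimes R_q\ \xrightarrow{\ \sim\ }\ C_n(D).$$

Apply (4) to the image tensor. Since $a_p(a\bar ve)=(a_pa)\bar ve$, the first $p$ terms give the differential of $L$. Since $(a\bar ve)e_1=a\bar v(ee_1)$, the last $q$ terms give $(-1)^p$ times the differential of $R$. Thus we have an isomorphism of complexes
$$\boxed{\,C(D)\ \cong\ L\otimes V\otimes R\,}$$
with degrees shifted by one.

By the Künneth formula, the homology of $C(D)$ is $K\otimes V\otimes K=V$, in degree $1$. So $\mathrm{Tridend}$ is Koszul. By (b) and the duality principle, so is $\mathrm{Trias}\cong\Delta$. ∎

**Remark.** The two contractions combine as $H=(-1)^p\,1\otimes1\otimes h+h\otimes1\otimes\pi$. Explicitly,
$$
H[a_1|\cdots|a_p|a\bar ve|e_1|\cdots|e_q]=
\begin{cases}
(-1)^p[a_1|\cdots|a_p|a\bar v|e|e_1|\cdots|e_q]&\text{if }e\in E,\\
(-1)^p[a_1|\cdots|a_p|a|\bar v]&\text{if }e=1,\ q=0,\ a\in D,\\
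0&\text{if }e=1\text{ and }(q>0\text{ or }a=1).
\end{cases}
$$
Then $dH+Hd$ is the identity minus the projection $\pi\otimes1\otimes\pi$ onto $V$.

## 7. Proof of (d)

A *tree* is a planar rooted tree in which every internal vertex has at least two children. Trees with $n+1$ leaves index the faces of the Stasheff polytope of dimension $n-1$. Every tree other than the single leaf $|$ is uniquely a grafting $t_0\vee\cdots\vee t_k$ of trees on a new root, with $k\ge1$.

Take $V=Kv$, so that $D=\bigoplus_{n\ge1}\mathrm{Tridend}(n)$, graded by $n$. Define $\langle t\rangle\in D_+$ recursively by
$$\langle\,|\,\rangle=1,\qquad \overline{\langle t_0\vee\cdots\vee t_k\rangle}=\langle t_0\rangle\,\bar v\,\langle t_1\rangle\,\bar v\cdots\bar v\,\langle t_k\rangle .$$
A tree with $n+1$ leaves gives an element of degree $n$.

Let $n\ge1$ and suppose that these elements form a basis of $D_+$ in degrees below $n$. Since $E_+=D_+\oplus\bar D$, the Lemma gives a basis of $\bar D$ in degree $n$. It consists of the elements of that degree of the two forms
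$$\langle t_0\rangle\,\bar v\,\langle t_1\rangle\qquad\text{and}\qquad\langle t_0\rangle\,\bar v\,\overline{\langle t_1\vee\cdots\vee t_k\rangle}\quad(k\ge2).$$
These are the elements $\overline{\langle t\rangle}$ for the trees whose root has two children, and more than two children, respectively. By induction, the trees with $n+1$ leaves give a basis of $\mathrm{Tridend}(n)$.

Now write $t$ for $\langle t\rangle$ and extend grafting multilinearly. For $x=x_0\vee\cdots\vee x_k$ and $y=y_0\vee\cdots\vee y_l$, multiply out $\bar xy$, $x\bar y$ and $\bar x\bar y$ in $E$. By (2), we get
$$
\begin{aligned}
x\prec y&=x_0\vee\cdots\vee x_{k-1}\vee(x_k*y),\\
x\succ y&=(x*y_0)\vee y_1\vee\cdots\vee y_l,\\
x\cdot y&=x_0\vee\cdots\vee x_{k-1}\vee(x_k*y_0)\vee y_1\vee\cdots\vee y_l,
\end{aligned}\tag{5}
$$
where $|$ is the unit for $*$. These are the formulas of Loday and Ronco. ∎
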